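\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cp}{\C P^{\infty}}
\newcommand{\eps}{\epsilon}
\newcommand{\hinfty}{H_{\infty}}
\newcommand{\busix}{BU\langle 6\rangle}
\newcommand{\musix}{MU\langle 6\rangle}
\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\lsb}[1]{(\!(#1)\!)}
\newcommand{\pp}{\langle p\rangle}
\newcommand{\Vuniv}{V_{\mathrm{univ}}}

\begin{document}

\title{The sigma orientation and the trace of $\wp'$}
\author{Claude}
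\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Hopkins and Strickland showed that the sigma orientation
$\musix\to\E$ is an $\hinfty$ map when $\E$ is the Lubin--Tate spectrum
of a supersingular elliptic curve.  We give a short proof.  An
$\musix$-orientation determines a Laurent series in one variable, and it
is $\hinfty$ exactly when this series satisfies one additive relation at
one point of order $p$.  For the sigma orientation the series is the
Weierstrass function $\wp'$, and the relation holds because an odd
elliptic function without poles is zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{AHS01}, Ando, Hopkins and Strickland attached to each elliptic
spectrum $(\E,C,t)$ a map of ring spectra
\[
   \sigma(\E,C,t):\musix\to\E,
\]
the \emph{sigma orientation}.  In \cite{AHS04} they proved that it
commutes with power operations when $C$ is the universal deformation of a
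supersingular curve.  Their proof translates an $\hinfty$ structure into
descent data for Drinfel'd level structures, constructs a norm for
cubical structures along isogenies, and compares the two (see also
\cite[Appendix A]{Peterson}).  In this paper we replace that apparatus by
a calculation with series in one variable.

Briefly, suppose that $\E$ is an even periodic $\hinfty$ ring spectrum,
that $R=\pi_0\E$ is a complete local ring of residue characteristic $p$
in which $p$ is not a zero divisor, and that the formal group law $F$ of
$\E$ has finite height.  Let
\[
   A=R\psb{a}\big/\bigl([p](a)/a\bigr).
\]
The power operation for the group $\Z/p$ gives a ring homomorphism
$\psi:R\to A$ and a series $f(x)=cx+\dotsb\in A\psb{x}$
(\S\ref{sec:power}).  If $g:\musix\to\E$ is a map of ring spectra, then
the Thom class of a single bundle over $(S^2)^3\times\cp$ gives a series
$\eta_g\in x^{-3}R\psb{x}$ (\S\ref{sec:trace}).  In
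\S\ref{sec:sufficient} we prove the following.

\begin{Theorem}[\ref{th-criterion}]
The map $g$ is $\hinfty$ if and only if it satisfies the \emph{trace
relation}
\begin{equation}\label{eq-trace}
   c^3\,\eta_g^{\psi}\bigl(f(x)\bigr)
   =\sum_{j=0}^{p-1}\eta_g\bigl(x+_F[j](a)\bigr).
\end{equation}
\end{Theorem}

One bundle is enough because the obstruction is an exponential
characteristic class in a torsion-free theory, and such a class is
detected on spheres.

For the sigma orientation, $\eta_g$ is the function $\wp'$ of the curve
$C$ (\S\ref{sec:sigma}).  If $f$ comes from an isogeny of elliptic
curves, then the two sides of \eqref{eq-trace} are odd elliptic functions
with the same polar parts, and so they are equal (\S\ref{sec:curves}).
This gives the

\begin{Proposition}[\ref{pr-sigma}]
Let $(\E,C,t)$ be an elliptic spectrum, with $\E$ as above.  If $f$ is
induced by an isogeny $C_A\to\psi^*C$ of degree $p$, then
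$\sigma(\E,C,t)$ is an $\hinfty$ map.
\end{Proposition}

The hypothesis is a small part of the definition of an $\hinfty$ elliptic
spectrum, so the Proposition contains \cite[Proposition 16.5]{AHS04}; see
Remark~\ref{rem-AHS}.  In the supersingular case the Serre--Tate theorem
supplies the isogeny, and we obtain the main theorem of \cite{AHS04}.

\begin{Corollary}[\ref{co-main}]
Let $C_0$ be a supersingular elliptic curve over a perfect field of
characteristic $p>0$, and let $(\E,C,t)$ be the elliptic spectrum of its
universal deformation.  For any $\hinfty$ structure on the ring spectrum
$\E$, the map $\sigma(\E,C,t)$ is $\hinfty$.
\end{Corollary}

We use no result of \cite{AHS04}.  In particular we need no moduli of
level structures, quotients of formal groups, descent data, or norms of
line bundles and $\Theta^k$-structures.  Besides the definition of the
sigma orientation and standard facts about extended powers,
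complex-oriented theories and Weierstrass curves, we quote three theorems:
the evenness of $H_*\busix$, the theorem of Milnor and Moore, and the
theorem of Serre and Tate.

Several of the ideas come from earlier work.  The homomorphism $f$ is
Ando's \cite{Ando}, and the reduction of an $\hinfty$ question to
$B\Z/p\times X$ is McClure's \cite[VIII \S7]{BMMS}.  These two steps and
the appeal to Serre--Tate are shared with \cite{AHS04}; we prove the cases
we need.  For $MU$, Ando's criterion is used with the single group $\Z/p$
by Hopkins and Lawson \cite{HL} and by Senger \cite{Senger}.  Comparing
orientations rationally, on spheres, is a basic technique of Ando, Hopkins
and Rezk \cite{AHR}, who construct an $E_\infty$ string orientation of
$\mathit{tmf}$ by much deeper methods.  Logarithmic derivatives turn norms
into traces in Coleman's work \cite{Coleman}, which Walker \cite{Walker}
connected with Ando's criterion in height one.  Twisting the sigma
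orientation by a line bundle is the ``sharp'' construction of \cite{AFG};
Carmeli and Luecke \cite{CL} relate this construction to the Frobenius of
$MU$, and Luecke and Peterson \cite{LP} use it to deduce congruences for
derivatives of $\wp$ from known $E_\infty$ orientations.  The trace
formula for $\wp'$ is classical (see \cite{Velu}).  What appears to be new
is the criterion \eqref{eq-trace} and the proof which results from it.

\section{Notation}\label{sec:notation}

\subsection{Ring spectra and Thom classes}

Throughout, $\E$ is an even periodic $\hinfty$ ring spectrum.  We assume
that $R=\pi_0\E$ is a complete local ring with residue field $k$ of
characteristic $p>0$, that $p$ is not a zero divisor in $R$, and that the
formal group of $\E$ has finite height.

Fix a coordinate $x$, so that $\E^0\cp=R\psb{x}$, and let $F$ be its group
law.  The coordinate gives each virtual complex bundle $V$ over a space
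$X$ a Thom class $U_x(V)\in\E^0(X^V)$.  These classes are natural and
multiplicative, and the Euler class of the tautological line bundle $L$ is
$x$.

We write $\pi=\Z/p$, and $\rho$ for the bundle over $B\pi$ given by the
complex regular representation.  For a space $X$ we write
$D_\pi X=E\pi\times_\pi X^p$, and $\Delta:B\pi\times X\to D_\pi X$ for the
diagonal.  The power operation is $P:\E^0X\to\E^0D_\pi X$, and likewise
for spectra.  The standard facts (H1)--(H4) about these are listed in
Appendix~\ref{sec:hinfty}.

\subsection{Power series}

If $\psi$ is a ring homomorphism and $h$ is a series, then $h^\psi$ is
obtained by applying $\psi$ to the coefficients.  Let $\partial$ be the
invariant derivation of $F$, so that
$h(x+_Fy)\equiv h+y\,\partial h \pmod{y^2}$.  For an invertible Laurent
series $v$ over an $R$-algebra, we set
\[
   \Lambda v=-\partial^2(\partial v/v).
\]
This is $-\partial^3\log v$, and $\Lambda(vw)=\Lambda v+\Lambda w$.

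Let $\eps_1,\eps_2,\eps_3$ be variables of square zero, let
$\eps=\eps_1\eps_2\eps_3$, and for $I\subseteq\{1,2,3\}$ let $\eps_I$ be
the $F$-sum of the $\eps_i$ with $i\in I$.  If $v$ is an invertible power
series, then $v(x)/v(x+_F\eps_i)=1-\eps_i\,\partial v/v$.  Applying this
three times gives
\begin{equation}\label{eq-difference}
   \prod_{I\subseteq\{1,2,3\}}v(x+_F\eps_I)^{(-1)^{|I|}}=1+\eps\,\Lambda v.
\end{equation}

\section{The cyclic power operation}\label{sec:power}

Let $a\in\E^0B\pi$ be the Euler class of a faithful character, and write
$[p](a)=a\,\pp(a)$.  The Gysin sequence gives
$\E^*B\pi=\E^*\psb{a}/[p](a)$, and the transfer of $1$ from the trivial
subgroup is $\pp(a)$ \cite[\S4]{Quillen}.  Set
\[
   A=R\psb{a}/\pp(a),\qquad K=A[1/p].
\]
By Weierstrass preparation, $\E^0B\pi$ and $A$ are finite free
$R$-modules, and $A$ is a complete local ring with residue field $k$.  In
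particular $A$ is a subring of the $\Q$-algebra $K$.  Since
$\pp(a)\equiv p\pmod a$, the element $a$ divides $p$ in $A$.  For $0<j<p$
the element $[j](a)$ is a unit multiple of $a$, and so is invertible in
$K$.

Let $\E_A^*X=A\otimes_R\E^*X$.  This is a multiplicative cohomology
theory, and it is the quotient of
$\E^*(B\pi\times X)=\E^0B\pi\otimes_R\E^*X$ by the image of the transfer
from $X$.  By (H2), the composite
\[
   \Psi:\E^0X\xrightarrow{\;\Delta^*P\;}\E^0(B\pi\times X)\to\E^0_AX
\]
is a natural ring homomorphism, and $\Psi(y)\equiv y^p\pmod a$.  Let
$\psi:R\to A$ be this homomorphism for a point, and put
\[
   f(x)=\Psi(x)\in A\psb{x},\qquad c=f'(0),\qquad
   x_j=x+_F[j](a)\in A\psb{x}\quad(0\le j<p).
\]

If $V$ is a virtual complex bundle over $X$, then by (H2) and (H3) the
class $\Delta^*PU_x(V)$ is a Thom class for $\rho\otimes V$.  It is
therefore a unit multiple of $U_x(\rho\otimes V)$, and we write
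\begin{equation}\label{eq-delta}
   \delta_x(V)=\frac{\Delta^*PU_x(V)}{U_x(\rho\otimes V)}
   \in(\E_A^0X)^\times
\end{equation}
for the image of this unit.  The class $\delta_x$ is \emph{exponential}:
it is natural, and it takes sums of bundles to products.  Let
$d=\delta_x(L)\in A\psb{x}^\times$.

\begin{Lemma}[\cite{Ando}]\label{le-f}
\begin{enumerate}
\item For $h\in R\psb{x}$ we have $\Psi(h)=h^\psi(f(x))$, and $f$ is a
homomorphism from $F$ to $F^\psi$.
\item Modulo $a$ we have $\psi(r)\equiv r^p$ and $f(x)\equiv x^p$.
\item $f=d\cdot x_0x_1\dotsm x_{p-1}$.  In particular $f(a)=0$, and $c$ is
invertible in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Restriction to a point shows that $f(0)=0$.  The formula for $\Psi(h)$
holds for polynomials, hence over each $\C P^n$, hence over $\cp$.  The
same is true in two variables, so naturality for the multiplication of
$\cp$ gives $f(x+_Fy)=f(x)+_{F^\psi}f(y)$.  The second part is a case of
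$\Psi(y)\equiv y^p$.  For the third, take $V=L$ in \eqref{eq-delta} and
restrict the two Thom classes to the zero section.  The numerator becomes
$f$, and the denominator becomes the Euler class $\prod_jx_j$ of
$\rho\otimes L$.
\end{proof}

Thus $f$ and the $x_j$ are units of $K\lsb{x}$, and substituting any of
them for $x$ defines a ring homomorphism $A\psb{x}[x^{-1}]\to K\lsb{x}$.
Both sides of \eqref{eq-trace} are to be read in $K\lsb{x}$ in this way.
Since $\partial$ is invariant and $f$ is a homomorphism, we have
$\partial(h(x_j))=(\partial h)(x_j)$ and
$\partial(h(f))=c\,(\partial^\psi h)(f)$, where $\partial^\psi$ is the
invariant derivation of $F^\psi$.  Applying $\Lambda$ to the third part of
the Lemma therefore gives
\begin{equation}\label{eq-Lambda-d}
   \Lambda d=c^3(\Lambda x)^\psi(f)-\sum_j(\Lambda x)(x_j).
\end{equation}

\section{The trace relation for an $\musix$-orientation}\label{sec:trace}

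Write $B=\busix$, and $\Vuniv$ for its tautological virtual bundle.  The
integral homology of $B$ is free, of finite type, and concentrated in even
degrees \cite{Singer,AHS01}.  As $B$ is simply connected, we may take it
to be a CW complex with finite skeleta and only even cells.

The fiber of $B\to BU$ has homotopy groups $\Z$ in degrees $1$ and $3$,
and no others.  So over a space with $H^1(-;\Z)=H^3(-;\Z)=0$, a virtual
bundle has at most one $B$-structure up to homotopy.  This applies to $X$
and to $B\pi\times X$ whenever $X$ has only even cells.  We shall identify
$B$-bundles only over such spaces, and so we need not keep track of
$B$-structures.

Let $g:\musix\to\E$ be a map of ring spectra.  It gives natural and
multiplicative Thom classes $U_g(V)$ for $B$-bundles $V$.  For $X$ with
even cells, we have exponential classes
\[
   r_g(V)=\frac{U_g(V)}{U_x(V)}\in(\E^0X)^\times,\qquad
   \delta_g(V)=\frac{\Delta^*PU_g(V)}{U_g(\rho\otimes V)}\in(\E_A^0X)^\times;
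\]
the first is defined over any space.  Since $P$ is multiplicative,
\begin{equation}\label{eq-delta-g}
   \delta_g(V)=\Psi\bigl(r_g(V)\bigr)\cdot r_g(\rho\otimes V)^{-1}\cdot\delta_x(V).
\end{equation}

We evaluate this formula on the $B$-bundle
\[
   W=(1-L_1)(1-L_2)(1-L_3)\otimes L
   \qquad\text{over}\qquad (S^2)^3\times\cp,
\]
where $L_i$ is the tautological bundle of the $i$th copy of $S^2=\C P^1$.
The cohomology of the base is $R\psb{x}[\eps_1,\eps_2,\eps_3]/(\eps_i^2)$,
with $\eps_i$ the Euler class of $L_i$.  The bundle $W$ becomes zero when
any one of the spheres is replaced by its base point, so
\[
   r_g(W)=1+\eps\,h_g(x)
\]
for a unique $h_g\in R\psb{x}$.

\begin{Definition}
The \emph{Laurent series of} $g$ is
$\eta_g=h_g+\Lambda x\in x^{-3}R\psb{x}$.
\end{Definition}

\begin{Proposition}\label{pr-delta-W}
We have
\[
   \delta_g(W)=1+\eps\Bigl(c^3\eta_g^\psi(f)-\sum_j\eta_g(x_j)\Bigr).
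\]
Thus $g$ satisfies the trace relation \eqref{eq-trace} if and only if
$\delta_g(W)=1$.
\end{Proposition}

\begin{proof}
We compute the three factors of \eqref{eq-delta-g}.  First,
$\Psi(\eps_i)=f(\eps_i)=c\,\eps_i$, so
\[
   \Psi(r_g(W))=1+\eps\,c^3h_g^\psi(f).
\]
Second, $\rho$ is the sum of the characters of $\pi$, so $\rho\otimes W$
is the sum of the pull-backs of $W$ along the $p$ maps
$B\pi\times\cp\to\cp$ which twist $L$ by a character.  These maps send $x$
to the $x_j$, and so
\[
   r_g(\rho\otimes W)=1+\eps\sum_jh_g(x_j).
\]
Third, $W$ is the alternating sum of line bundles with Euler classes
$x+_F\eps_I$, so \eqref{eq-difference} gives
\[
   \delta_x(W)=1+\eps\,\Lambda d.
\]
Now combine these, using $\eps^2=0$ and \eqref{eq-Lambda-d}.
\end{proof}

\section{The trace relation is necessary and sufficient}
\label{sec:sufficient}

We pass from $W$ to the universal bundle, then from $B\pi\times B$ to
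$D_\pi B$, and finally from $\pi$ to the symmetric groups.

\begin{Lemma}\label{le-spheres}
If $\delta_g(W)=1$, then $\delta_g(\Vuniv)=1$.
\end{Lemma}

\begin{proof}
Write $\delta_g(\Vuniv)=1+y$; the class $y$ vanishes at the base point.
The nonzero homotopy groups of $B$ are $\pi_{2n}B=\Z$ for $n\ge3$.  By
Bott periodicity, a generator pulls back along the collapse
$(S^2)^n\to S^{2n}$ to the bundle $\prod_{i=1}^n(1-L_i)$.  Expanding the
last $n-3$ factors writes this bundle as a signed sum of pull-backs of
$W$.  The collapse is injective in $\E_A$-cohomology, so $y$ vanishes on
these generators.

Suppose that $y\ne0$.  The skeletal filtration of $\E_A^0B$ is separated,
with associated graded ring $H^*(B;A)$, and similarly for $B\times B$.  So
$y$ has a nonzero leading term
\[
   \bar y\in H^{2n}(B;A)=\operatorname{Hom}(H_{2n}(B;\Z),A),\qquad n>0,
\]
and $\bar y$ vanishes on the image of the Hurewicz map.  If $\mu$ is the
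product of $B$, then the exponential property gives
\[
   \mu^*y=y\times1+1\times y+y\times y.
\]
The last term has filtration at least $4n$.  Hence $\bar y$ is primitive,
and so it also vanishes on Pontryagin products of classes of positive
degree.  The rational homology of a connected loop space is generated as
an algebra by the Hurewicz image \cite[Appendix]{MM}.  As $A$ is
torsion-free, we conclude that $\bar y=0$, a contradiction.
\end{proof}

\begin{Lemma}[{compare \cite[VIII \S7]{BMMS}}]\label{le-detect}
If $y\in\E^0D_\pi B$ restricts to zero on $B^p$, and $\Delta^*y$ maps to
zero in $\E_A^0B$, then $y=0$.
\end{Lemma}

\begin{proof}
Let $X$ be a skeleton of $B$.  The quotients of the skeletal filtration of
$X^p$ are wedges of $\pi$-spaces of the form $\pi_+\wedge S^{2m}$ and
$S^{m\rho}$.  So $D_\pi X$ has a finite filtration whose quotients are
wedges of even spheres and Thom spaces $B\pi^{m\rho}$.  It follows that
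$\E^{\mathrm{odd}}D_\pi X=0$ and that $\E^0D_\pi X$ is a free $R$-module.
By the Milnor sequence, it suffices to show that $y$ is zero on each
$D_\pi X$.

The class $\pp(a)\,y$ is the transfer of $y|_{X^p}$, so it is zero.  The
class $\Delta^*y$ is a multiple of $\pp(a)$, so $\Delta^*(ay)=0$, and $ay$
lifts to $\E^0(D_\pi X,B\pi\times X)$.  This group is killed by a power of
$a$.  Indeed, after replacing $X$ by an equivalent finite simplicial
complex, $X^p$ is obtained from its diagonal by attaching finitely many
free $\pi$-cells, and $a$ acts as zero on the relative Borel cohomology of
each.  Thus $y$ is killed by $\pp(a)$ and by a power of $a$.  Since $p$
lies in the ideal $(a,\pp(a))$, a power of $p$ kills $y$.  But
$\E^0D_\pi X$ is torsion-free.
\end{proof}

\begin{Theorem}\label{th-criterion}
A map of ring spectra $g:\musix\to\E$ is $\hinfty$ if and only if it
satisfies the trace relation \eqref{eq-trace}.
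\end{Theorem}

\begin{proof}
In the notation of Appendix~\ref{sec:hinfty}, call a subgroup
$H\subseteq\Sigma_n$ \emph{good} if $\xi_H\circ D_Hg=g\circ\xi_H$ in
$\E^0D_H\musix$.  By (H3), for $H=\pi$ the two sides are the Thom classes
$PU_g(\Vuniv)$ and $U_g(D_\pi\Vuniv)$.  Their ratio
$\gamma\in\E^0D_\pi B$ restricts to $1$ on $B^p$, because $g$ is a map of
ring spectra, and its image in $\E_A^0B$ is $\delta_g(\Vuniv)$.  By
Lemma~\ref{le-detect} applied to $\gamma-1$, Lemma~\ref{le-spheres}, and
Proposition~\ref{pr-delta-W},
\[
   \pi\text{ is good}\iff\delta_g(\Vuniv)=1\iff\delta_g(W)=1
   \iff\text{\eqref{eq-trace} holds}.
\]
If $g$ is $\hinfty$, then $\pi$ is good.  Conversely, suppose that $\pi$
is good.  By (H1), products and wreath products of good groups are good.
A Sylow $p$-subgroup of $\Sigma_n$ is a product of iterated wreath
products of $\pi$ and trivial groups, so it is good.  By (H4), so is
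$\Sigma_n$.
\end{proof}

\section{Elliptic curves}\label{sec:curves}

\subsection{The trace of $\wp'$}

Let $C$ be a smooth Weierstrass curve
\[
   Y^2+\alpha_1XY+\alpha_3Y=X^3+\alpha_2X^2+\alpha_4X+\alpha_6
\]
over a ring.  Its formal group has the coordinate $x=-X/Y$, and $\partial$
is dual to the invariant differential
$\omega_C=dX/(2Y+\alpha_1X+\alpha_3)$ \cite[Chapters III, IV]{Silverman}.
The function
\[
   \wp'_C=\partial X=2Y+\alpha_1X+\alpha_3
\]
is odd, has a triple pole along the zero section, and is regular
elsewhere.

Over a $\Q$-algebra, let $z=x+\dotsb$ be the logarithm of the formal
group, so that $\partial=d/dz$.  Up to an additive constant, $X$ is the
Weierstrass series $\wp(z)=z^{-2}+O(z^2)$.  The Weierstrass sigma series
$\sigma_C=z+O(z^5)$ satisfies $\wp=-\partial^2\log\sigma_C$.  Therefore
\begin{equation}\label{eq-wp}
   \wp'_C=\Lambda\sigma_C=-2z^{-3}+O(z).
\end{equation}

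We write $T_b$ for translation by a point $b$.

\begin{Lemma}\label{le-velu}
Let $q:C\to C'$ be an isogeny of Weierstrass curves over a $\Q$-algebra
$K$, with $q^*\omega_{C'}=c\,\omega_C$ for a unit $c$.  Suppose that
$a\in C(K)$ satisfies $pa=0$, and that $\ker q$ is the disjoint union of
the sections $0,a,\dots,(p-1)a$.  Then
\[
   c^3\,q^*\wp'_{C'}=\sum_{j=0}^{p-1}T_{ja}^*\wp'_C.
\]
\end{Lemma}

\begin{proof}
The difference of the two sides is odd, invariant under $T_a$, and regular
away from $\ker q$.  In logarithmic coordinates $q$ is $z\mapsto cz$, so
by \eqref{eq-wp} both sides have polar part $-2z^{-3}$ along the zero
section.  The difference is therefore regular there, and by invariance it
is regular everywhere.  So it is a constant, and an odd constant is zero.
\end{proof}

\subsection{Lifting isogenies}

We use the following form of the Serre--Tate theorem.

\begin{Theorem}[Serre--Tate]\label{th-ST}
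Let $A$ be a complete Noetherian local ring with residue field $k$ of
characteristic $p$, and let $C$ and $C'$ be elliptic curves over $A$ with
supersingular closed fibers.  Let $q_0:C_k\to C'_k$ be an isogeny, and let
$f:\widehat C\to\widehat{C'}$ be a homomorphism of formal groups which
reduces to $\widehat{q_0}$.  Then $f$ is induced by an isogeny
$q:C\to C'$ of the same degree as $q_0$.
\end{Theorem}

Indeed, the $p$-divisible groups of these curves are those of their formal
groups, so \cite[Theorem 1.2.1]{Katz} lifts $q_0$ compatibly over the
rings $A/\mathfrak m^n$, and \cite[5.4.1]{EGA} passes to the limit.  The
degree of a homomorphism of elliptic curves is locally constant on the
base.

\section{The sigma orientation}\label{sec:sigma}

Let $(\E,C,t)$ be an elliptic spectrum, with $\E$ as in
\S\ref{sec:notation}.  Thus $C$ is an elliptic curve over $R$, and $t$
identifies the formal group of $\E$ with $\widehat C$.  (The height is
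then automatically finite.)  Since $R$ is local, $C$ has a Weierstrass
equation, and we take $x=-X/Y$ as our coordinate.

We recall the definition from \cite{AHS01}.  For $I\subseteq\{1,2,3\}$ let
$\mu_I:C^3\to C$ add the entries indexed by $I$, and let $\mathcal I$ be
the ideal sheaf of the zero section.  The line bundle
$\bigotimes_I(\mu_I^*\mathcal I)^{(-1)^{|I|}}$ has a unique trivialization
$s(C)$ with value $1$ at the origin.  Over $\widehat C^3$ we may write
\[
   s(C)=u\cdot\bigotimes_I(\mu_I^*x)^{(-1)^{|I|}},\qquad
   u\in R\psb{y_1,y_2,y_3}=\E^0(\cp)^3.
\]
The \emph{sigma orientation} $\sigma(\E,C,t)$ is the unique map of ring
spectra $g:\musix\to\E$ such that, over $(\cp)^3$,
\begin{equation}\label{eq-def-sigma}
   r_g\bigl((1-L_1)(1-L_2)(1-L_3)\bigr)=u(y_1,y_2,y_3).
\end{equation}

\begin{Lemma}\label{le-eta-sigma}
The Laurent series of $g=\sigma(\E,C,t)$ is the expansion of $\wp'_C$ at
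the origin.
\end{Lemma}

\begin{proof}
For a curve over $\C$, the function
\[
   \frac{\sigma_C(z_1+z_2)\,\sigma_C(z_1+z_3)\,\sigma_C(z_2+z_3)}
        {\sigma_C(z_1)\,\sigma_C(z_2)\,\sigma_C(z_3)\,\sigma_C(z_1+z_2+z_3)}
\]
is periodic in each variable, and it has the divisor and the normalization
which characterize $s(C)$, as is observed in \cite{AHS01}.  So if
$v=\sigma_C/x$ and $y_I$ is the $F$-sum of the $y_i$ with $i\in I$, then
\[
   u=\prod_Iv(y_I)^{(-1)^{|I|}}.
\]
Both sides are compatible with base change, and the universal smooth
Weierstrass curve is defined over a subring of $\C$.  The formula
therefore holds for our curve, with coefficients in $R[1/p]\supseteq R$.

Now $(1-L_1)L=(1-LL_1)-(1-L)$, so \eqref{eq-def-sigma} and
\eqref{eq-difference} give
\[
   r_g(W)=\frac{u(x+_F\eps_1,\eps_2,\eps_3)}{u(x,\eps_2,\eps_3)}
   =\prod_Iv(x+_F\eps_I)^{(-1)^{|I|}}=1+\eps\,\Lambda v.
\]
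Hence $\eta_g=\Lambda v+\Lambda x=\Lambda\sigma_C=\wp'_C$, by
\eqref{eq-wp}.
\end{proof}

Write $C_A$ and $\psi^*C$ for the base changes of $C$ along the inclusion
$R\to A$ and along $\psi$.  Their group laws are $F$ and $F^\psi$.

\begin{Proposition}\label{pr-sigma}
If $f$ is induced by an isogeny $q:C_A\to\psi^*C$ of degree $p$, then
$\sigma(\E,C,t)$ is an $\hinfty$ map.
\end{Proposition}

\begin{proof}
Regard $a$ as a point of $\widehat C(A)\subseteq C(A)$.  Then $pa=0$, and
$q(a)=0$ by Lemma~\ref{le-f}.  Over $K$ the sections $0,a,\dots,(p-1)a$
are disjoint, because $[j](a)$ is a unit for $0<j<p$.  Since $q$ has
degree $p$, they make up its kernel.  Moreover
$q^*\omega_{\psi^*C}=c\,\omega_C$, since $c=f'(0)$.  So
Lemma~\ref{le-velu} applies over $K$.

Expand the resulting identity at the origin.  The maps $q$ and $T_{ja}$
are defined over $A$, where they act on the formal groups by
$x\mapsto f(x)$ and $x\mapsto x_j$.  So by Lemma~\ref{le-eta-sigma}, with
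$g=\sigma(\E,C,t)$, the expansion of $q^*\wp'_{\psi^*C}$ is
$\eta_g^\psi(f)$ and that of $T_{ja}^*\wp'_C$ is $\eta_g(x_j)$.  We obtain
the trace relation \eqref{eq-trace}, and Theorem~\ref{th-criterion}
completes the proof.
\end{proof}

\begin{Remark}\label{rem-AHS}
An $\hinfty$ elliptic spectrum \cite[Definition 16.4]{AHS04} comes by
definition with an isogeny of elliptic curves for every level structure.
This isogeny extends the map of formal groups given by the power
operation, and its degree is the order of the level structure.  The
homomorphism $j\mapsto[j](a)$ is a level structure over $A$: the $[j](a)$
are roots of $[p](x)$ whose differences are not zero divisors, so
$\prod_j(x-[j](a))$ divides $[p](x)$.  The associated map of formal groups
is, by its definition, our $f$.  So Proposition~\ref{pr-sigma} applies to
every $\hinfty$ elliptic spectrum in which $p$ is regular.
\end{Remark}

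\begin{Corollary}\label{co-main}
If $R$ is Noetherian and $C_k$ is supersingular, then $\sigma(\E,C,t)$ is
an $\hinfty$ map.  In particular this holds, for any $\hinfty$ structure
on the ring spectrum $\E$, when $C$ is the universal deformation of a
supersingular curve over a perfect field $k$ of characteristic $p>0$.
\end{Corollary}

\begin{proof}
By part (2) of Lemma~\ref{le-f}, the closed fiber of $\psi^*C$ is obtained
from $C_k$ by raising the coefficients of its equation to the $p$th power.
The Frobenius $(X,Y)\mapsto(X^p,Y^p)$ is an isogeny of degree $p$ from
$C_k$ to this curve.  On formal groups it is $x\mapsto x^p$, which is the
reduction of $f$.  So Theorem~\ref{th-ST} provides the isogeny required by
Proposition~\ref{pr-sigma}.  For the universal deformation we have
$R\cong\mathbb{W}(k)\psb{u_1}$, which is Noetherian and satisfies the
hypotheses of \S\ref{sec:notation}.
\end{proof}

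\appendix

\section{Extended powers}\label{sec:hinfty}

For a subgroup $H\subseteq\Sigma_n$ and a spectrum $Y$, let
$D_HY=(Y^{\wedge n})_{hH}$.  An $\hinfty$ ring spectrum $M$ has structure
maps $\xi_H:D_HM\to M$, restricted from those for $\Sigma_n$.  A map of
ring spectra is $\hinfty$ if it commutes with all of these up to homotopy.
For $y\in\E^0Y$ one sets $Py=\xi_\pi\circ D_\pi y$.  We have used the
following standard facts.

\begin{enumerate}
\item[(H1)] Under the equivalences
$D_{H\times H'}M\simeq D_HM\wedge D_{H'}M$ and
$D_{H\wr H'}M\simeq D_HD_{H'}M$, the map $\xi_{H\times H'}$ is the product
of $\xi_H$ and $\xi_{H'}$, and $\xi_{H\wr H'}=\xi_H\circ D_H\xi_{H'}$
\cite[I \S\S2--3]{BMMS}.  Here $H\wr H'=H\ltimes(H')^n$.

\item[(H2)] The operation $P$ is natural, unital and multiplicative.  The
restriction of $Py$ to $Y^{\wedge p}$ is the external $p$th power of $y$,
and $P(y+y')-Py-Py'$ is a transfer from $Y^{\wedge p}$
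\cite[VIII \S1]{BMMS}.

\item[(H3)] If $V$ is a virtual complex bundle over $X$, then $D_\pi(X^V)$
is the Thom spectrum of the bundle $D_\pi V$ over $D_\pi X$, compatibly
with sums and pull-backs, and $\Delta^*D_\pi V=\rho\otimes V$.  The
infinite loop structure of $\busix$ makes $D_\pi\Vuniv$ a $\busix$-bundle,
and $\xi_\pi:D_\pi\musix\to\musix$ is the resulting map of Thom spectra
\cite[IX \S\S5, 7]{LMS}.

\item[(H4)] If $Y$ is connective and $H$ has index prime to $p$ in
$\Sigma_n$, then $\E^0D_{\Sigma_n}Y\to\E^0D_HY$ is injective.  Indeed $\E$
is $p$-local, and the transfer followed by the projection is a self-map of
$D_{\Sigma_n}Y$ which multiplies homology by the index.
\end{enumerate}

\end{document}
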